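# Online Matching with General Delay Functions: Tight Bounds Beyond the Noncrossing Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online minimum-cost perfect matching with delays when requests have different delay functions of arbitrary shape. Polylogarithmic competitive ratios on general metrics were known only for identical concave delays and for noncrossing delays. We replace both assumptions by one inequality: exchanging a request for another should not reduce its cost by more than a factor $K$.

For every fixed $K\ge8$ we determine the optimal competitive ratio on $n$-point metrics with $m\ge\mathrm{poly}(n)$ requests. It is $\Theta(\log^2n+\log\log m)$ for randomized algorithms and $\Theta(n\log m)$ for deterministic algorithms. The algorithms are nonclairvoyant and know neither $K$ nor $m$. The lower bounds hold even if all requests share one known delay function.

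We also show that the inequality is necessary. Every family of waiting-time penalties either satisfies it, or has unbounded competitive ratio on instances with four requests.

## 1 Introduction

In an online problem with delays, a request may be served late in return for a penalty. For many such problems, each request can have its own monotone penalty. Matching, introduced by Emek, Kutten and Wattenhofer [11], is an exception: with unrestricted penalties, no competitive ratio is possible.

Azar, Gan, Lewkowicz, Sun and Umboh [4] recently gave polylogarithmic bounds for a class of non-identical penalties, the *noncrossing* delays. They asked whether this assumption can be relaxed, and how large a class of delay functions admits competitive algorithms. We give a much larger class, determine its competitive ratio, and show that it contains every competitive family of waiting-time penalties.

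**Problem Definition:** A sequence of $m$ requests arrives in a known $n$-point metric $(X,d)$. Request $r$ has a location $\ell(r)$, an arrival time $a(r)$, and a nondecreasing delay function $f_r$ that is zero up to time $a(r)$. Matching $r$ with $q$ at time $t$ costs $d(\ell(r),\ell(q))+f_r(t)+f_q(t)$. All requests must be matched.

**Previous delay settings:** Three kinds of delay functions have been studied.

1. Identical concave delays admit a randomized ratio of $O(\log n)$ [5].
2. For identical convex delays, algorithms are known only on uniform metrics [13, 14].
3. Delays are noncrossing if an earlier request always has the larger delay and the smaller derivative. The ratio in [4] is $O(\log n\log\Delta+\log^2\Delta)$, where $\Delta$ is the aspect ratio, and $O(1)$ on a single location.

**Our delay setting:** Call an instance *$K$-regular*, for $K\ge1$, if for all requests $r,q$ and all $t\ge a(q)$,

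$$f_r(t)\le K\big(f_r(a(q))+d(\ell(r),\ell(q))+f_q(t)\big).\tag{1}$$

The expression in parentheses is the cost of holding $r$ until $q$ arrives, moving to $q$, and holding $q$ instead.

Noncrossing delays are 1-regular. An identical penalty $\varphi$ with $\varphi(2t)\le K\varphi(t)$ is $K$-regular. This covers polynomials, S-shaped penalties, and penalties that alternate between convex and concave any number of times. Condition (1) puts no restriction on derivatives, and it allows delay curves to cross.

**Our Contributions:**

**Theorem 1.1.** There are nonclairvoyant algorithms, given neither $K$ nor $m$, whose competitive ratios on $K$-regular instances are
$$O_K(\log^2n+\log\log m)\ \text{ (randomized)}\qquad\text{and}\qquad O_K(n\log m)\ \text{ (deterministic)}.$$
The factor depending on $K$ is $(2K)^{O(\log\log4K)}$.

**Theorem 1.2.** There is a constant $c$ such that, for all $n\ge1$ and $m\ge(2n)^c$, the worst-case ratio over $n$-point metrics and 8-regular instances with at most $m$ requests is $\Omega(\log^2n+\log\log m)$ for randomized algorithms and $\Omega(n\log m)$ for deterministic algorithms. This holds even if all requests share one known delay function.

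On a single location the optimal ratios are therefore $\Theta(\log\log m)$ and $\Theta(\log m)$. It was shown in [4] that a constant ratio is lost if the condition on delay values is dropped. Theorem 1.2 shows that it is also lost if the condition on derivatives is dropped.

For the third result, let $\mathcal F$ be any family of continuous, nondecreasing, unbounded functions that vanish exactly at $0$. In an *$\mathcal F$-instance*, each request has a delay function $f_r(t)=\varphi(t-a(r))$ for some $\varphi\in\mathcal F$. Let
$$K(\mathcal F)=\sup\{\varphi(2t)/\psi(t):\ \varphi,\psi\in\mathcal F,\ t>0\}.$$

**Theorem 1.3 (Dichotomy).** If $K(\mathcal F)<\infty$, every $\mathcal F$-instance is $K(\mathcal F)$-regular, so Theorem 1.1 applies. Conversely, every randomized clairvoyant algorithm has worst-case ratio $\Omega(K(\mathcal F)^{1/5})$ over two-point metrics and $\mathcal F$-instances with at most four requests. In particular, this ratio is unbounded if $K(\mathcal F)=\infty$.

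On noncrossing instances, our bound is free of $\Delta$ but contains $\log\log m$. For that subclass it is incomparable with the bound of [4].

### 1.1 Our Techniques

**Tokens.** We translate matching into a game in which tokens move in a metric space, pay holding costs, and cancel in pairs. A token has a location and a *height*, which records how much delay it has prepaid. A ball-growing rule converts any token strategy into a matching. Condition (1) is needed only in this translation.

**Climbers.** The game has exponentially many configurations. We decompose it into ordinary metrical task systems (MTS) with linearly many states. Each system belongs to a *climber*, which moves up a cluster hierarchy when its system becomes expensive. A climber may follow a lower climber at no charge, since two tokens in one place cancel. Because of this option, the total cost scale of all systems is within a constant factor of the optimum, whatever the height of the hierarchy.

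**Separating the two logarithms.** A tree embedding followed by an MTS algorithm would give $O(\log n\cdot\log(n\log m))$. To obtain a sum, we overstate heights by a factor of $\log n$. We then run the entropic MTS algorithm of Coester and Lee [8] with a nonuniform prior, and account for its movement vertex by vertex.

### 1.2 Related Work

For linear delays, the ratio is $O(\log n)$ [3] and $\Omega(\log n/\log\log n)$ [2]. On unknown metrics, Dufay and Wattenhofer [10] gave a deterministic $O(\log^5m)$ bound. Ahmadian et al. [1] improved it to $O(\log m)$ and extended it to concave delays.

Liu et al. [14] proved a deterministic $\Theta(n)$ bound and a randomized $\Omega(\log n)$ bound for the delays $t^\alpha$, $\alpha>1$, on uniform metrics. Deryckere and Umboh [9] connected matching with delays to MTS. Gan, Sun and Umboh [13] encoded size-based delays as an MTS on $2^{n-1}$ parity vectors, and our game has parity vectors as configurations too.

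Promoting requests through a hierarchy appears in [4], and the related tree counters in [3, 5]. Our deterministic MTS routine adapts the traversal algorithm of Borodin, Linial and Saks [6]. Our lower bounds combine dense request streams, as in [14], with adaptations of Meyerson's parking permit adversaries [15] and with the $k$-server lower bound of Bubeck, Coester and Rabani [7].

**Paper Organization:** Section 2 gives the definitions, and Section 3 reduces matching to the token game. Section 4 describes the algorithm for the game, and Section 5 analyzes it and proves Theorem 1.1. Section 6 proves Theorems 1.2 and 1.3.

## 2 Preliminaries

### 2.1 Problem Definition and Notation

Delay functions are continuous and unbounded, and $m$ is even. Simultaneous requests are processed in an arbitrary order. As in [4], a nonclairvoyant algorithm observes the current delay of every request that has arrived, whether or not it has been matched. The adversary is oblivious.

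An algorithm is *$\alpha$-competitive* if, given any $\varepsilon>0$, it achieves $\mathbb E[\mathsf{ALG}]\le\alpha(\mathsf{OPT}+\varepsilon)$. The term $\varepsilon$ can be removed when arrival times are distinct and delays are positive after arrival. In that case our algorithms wait for the second request, set $\varepsilon=f_{r_1}(a(r_2))\le\mathsf{OPT}$, and simulate the past.

Inside asymptotic notation, logarithms are taken to be at least 1. We fix $\sigma=2^{12}$.

### 2.2 Parity Task Systems

**Definition 2.1.** A *parity task system* on a metric space $(Y,\rho)$ has a configuration $S\subseteq Y$, initially empty. Its input is a sequence of arrivals and tasks.

- An *arrival* at $y$ replaces $S$ by $S\triangle\{y\}$.
- On a *task* $c:Y\to[0,\infty]$, the player makes any number of moves and then pays $\sum_{y\in S}c(y)$. A move replaces $S$ by $S\triangle\{y,y'\}$, where $y\neq y'$, and costs $\rho(y,y')$.

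We call the elements of $S$ *tokens*. A move relocates the token at $y$ to $y'$. If $y$ is empty, it creates two tokens there and relocates one. Two tokens that meet cancel.

An MTS is the version with a single token, whose positions are called *states*. Its optimum is always taken with a free choice of initial state.

### 2.3 Embedding into Ultrametrics

**Lemma 2.2 ([12]).** Every $n$-point metric $(X,d)$ has a random ultrametric $\rho_X\ge d$ with $\mathbb E\,\rho_X(x,y)\le O(\log n)\,d(x,y)$ for all $x,y$.

By rounding up, we assume that its nonzero distances are powers of $\sigma$.

## 3 A Reduction to Parity Task Systems

Fix a metric $\rho_X\ge d$ on $X$. The randomized algorithm takes it from Lemma 2.2, and the deterministic algorithm takes $\rho_X=d$.

### 3.1 The Token Instance

Let $Y=X\times(\{0\}\cup\{\sigma^j:j\in\mathbb Z\})$. For distinct points, set
$$\rho((x,h),(x',h'))=\max\{\rho_X(x,x'),h,h'\}.$$
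If $r$ is the $i$-th request, let $\varepsilon_r=\varepsilon2^{-i}$.

The point $(x,h)$ is *open* at time $t$ if some arrived request $q$ at $x$ has $f_q(t)+\varepsilon_q<h$. Otherwise it is *closed*.

For each $x$ and $h>0$, we *$h$-mark* the first request at $x$. A later request $q$ at $x$ is $h$-marked if the previous $h$-marked request $p$ at $x$ has $f_p(a(q))\ge h$.

The input is generated online, as follows.

- A request $q$ produces an arrival at $(\ell(q),0)$, followed by a task. The task costs $\infty$ at closed points, $h$ at each open point $(\ell(q),h)$ for which $q$ is $h$-marked, and $0$ elsewhere.
- Whenever some $f_q(t)+\varepsilon_q$ reaches a power of $\sigma$, there is a task that costs $\infty$ at closed points and $0$ elsewhere.

Every bounded time interval contains finitely many tasks.

**Lemma 3.1 (Tokens to Matches).** Every online player for the token instance yields a nonclairvoyant matching algorithm. On a $K$-regular instance, its cost up to any time is at most $(2K)^{O(\log\log4K)}$ times the player's cost.

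The rest of this section proves the lemma. We may assume that the player's cost is finite.

### 3.2 From Tokens to Matches

Each token is either *real*, meaning that it carries a pending request, or a *ghost*. Ghosts come in pairs of *mates*. An arrival creates a real token, and two tokens created by a move are mates.

When two ghosts cancel and are not mates, their mates become mates. When a real token cancels with a ghost, its request *jumps* to the ghost's mate, which becomes real.

The *budget* $b(r)$ of a request is the distance it has travelled, including jumps, plus the task costs paid by its tokens. Write $\mathrm{pos}(r)$ for its position.

**Matching rule.** After every arrival, relocation, jump or payment, and before any cancellation, repeat the following. If two pending requests satisfy
$$\rho(\mathrm{pos}(r),\mathrm{pos}(q))\le\tfrac12(b(r)+b(q)),$$
match them and turn their tokens into mates.

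In particular, two real tokens become mates before they cancel.

**Claim 3.2.** The sum $B$ of all budgets is at most twice the player's cost, and the connection cost is at most $3B/2$.

*Proof.* Consider the sum of the distances between mates. Ghost movement increases it by at most the distance moved. Matches increase it by at most $B/2$ in total. Cancelling two ghosts does not increase it, and a jump decreases it by the length of the jump.

The total length of jumps is therefore at most the ghost movement plus $B/2$. Hence $B$ is at most the player's cost plus $B/2$. Finally, a matched pair has $d(\ell(r),\ell(q))\le\frac32(b(r)+b(q))$ by the triangle inequality. ∎

Now fix a request $r$. For $a(r)\le t\le t'$, let
$$D(t,t')=\min\{f_p(t')+d(\ell(p),\ell(r)):\ a(p)\le t\}.$$
Apply (1) to any request $p$ and a minimizer for $D(t,t')$. This gives
$$f_p(t')\le K\big(f_p(t)+d(\ell(p),\ell(r))+D(t,t')\big).$$
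Consequently, for $a(r)\le t\le t'\le t''$,
$$f_r(t')\le K\,D(a(r),t'),\qquad D(t,t'')\le2K\big(D(t,t')+D(t',t'')\big).\tag{2}$$

Let $b_t$ be the budget of $r$ after all operations at time $t$.

**Claim 3.3.** If $r$ is still pending after the operations at time $t'$, and $b_{t'}\le\frac98b_t$, then $D(t,t')\le4Kb_t$.

*Proof.* Let $(x,h)$ be the position of $r$ at time $t'$. Both $h$ and $d(x,\ell(r))$ are at most $b_{t'}$. The position is open, so some request $q$ at $x$ has $f_q(t')<h$. If $a(q)\le t$, then $D(t,t')\le2b_{t'}$ and we are done.

Suppose that $q$ arrived during $(t,t']$. Just before it arrived, no pair satisfied the matching rule. By the triangle inequality, at most one pending request then satisfied the rule together with $q$. Since $r$ was not matched, its distance from $(x,0)$ at that moment exceeded $b_t/2$. Its distance from $(x,h)$ was at most $b_t/8$. Hence $h>3b_t/8$.

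Entering $(x,h)$ costs at least $h$, and so does any nonzero payment there. Thus $r$ stayed at $(x,h)$ during $(t,t']$, and no $h$-marked request arrived at $x$ in that period.

The last $h$-marked request $p$ at $x$ before $q$ therefore has $a(p)\le t$ and $f_p(a(q))<h$. By (1), $f_p(t')\le2Kh$. So $D(t,t')\le(2K+1)b_{t'}\le4Kb_t$. ∎

*Proof of Lemma 3.1.* Cut the waiting period of $r$ into pieces. Start a new piece when the budget first exceeds $9/8$ times its value at the start of the current piece. By Claim 3.3 and continuity, the $i$-th piece from the end, for $i\ge0$, has $D$-value at most $4Kb(r)(8/9)^i$.

Group the pieces from the end into blocks of $g=O(\log4K)$ pieces, where $(9/8)^g\ge4K$. Repeated halving with (2) bounds the $D$-value of the $j$-th block from the end by
$$(4K)^{\lceil\log_2g\rceil}\cdot4Kb(r)\cdot(4K)^{-j}.$$
Now apply (2) to remove blocks one at a time from the end. Block $j$ is multiplied by at most $(2K)^{j+1}$, so the resulting series is geometric.

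The delay of $r$ is thus at most $(2K)^{O(\log\log4K)}b(r)$. Claim 3.2 completes the proof. ∎

## 4 An Algorithm for Parity Task Systems

Let $Y$ be a set of $N$ points with a metric $\rho$ and an ultrametric $u$ whose nonzero distances are powers of $\sigma$. The online player pays for moves in $\rho$. We compare it with $\mathrm{opt}_u$, the optimal offline cost when moves are paid in $u$. The algorithm has a parameter $\varepsilon>0$.

### 4.1 Climbers and Stages

For each power $L$ of $\sigma$, the classes of the relation $u\le L$ are the *clusters of level $L$*. The pairs $(B,L)$, with $B$ such a cluster, form an infinite tree under inclusion. We regard the points of $Y$ as leaves of level $0$. There are fewer than $2N$ distinct clusters, and they include all singletons.

We maintain *climbers* at distinct vertices of the tree. The $i$-th arrival, at $y$, creates a climber at a vertex $(\{y\},L)$, where $L\le\varepsilon2^{-i}$ is below every occupied level.

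A *stage* is the stay of one climber at one vertex $v=(B,L)$. Its *level* is $L$. Each stage has its own MTS.

- The states are the clusters $A\subseteq B$.
- The distance between distinct states $A,A'$ is the diameter of $A\cup A'$. It is measured in $u$ offline and in $\rho$ online.
- For a task $c$, state $A$ costs $0$ if some climber strictly below $v$ has cluster $A$. Otherwise it costs $c(y)$ if $A=\{y\}$, and $\infty$ if $A$ is not a singleton.

Let $C=60\sigma^2$. On each task, we *test* the climbers in increasing order of level. A test computes the offline optimum of the stage's MTS, including the current task.

- If this optimum is at most $CL$, the stage *serves* the task.
- Otherwise the climber is *promoted* to the parent of $v$. If the parent is occupied, the two climbers cancel. If it is not, a new stage begins there and is tested on the same task.

This process is deterministic. The tasks served by a stage of level $L$ have offline optimum at most $CL$.

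### 4.2 The Player

Each stage runs an online MTS algorithm on the tasks it serves, always choosing a state of finite cost. This gives every climber a state.

For each non-singleton cluster $A$, let $\pi(A)$ be the state of the lowest climber with cluster $A$. This is a proper subcluster of $A$, because state $A$ has infinite cost for that climber. If no climber has cluster $A$, let $\pi(A)$ be a fixed singleton in $A$.

Iterating $\pi$ from a state leads to a single point, the *host* of that state. The player's configuration consists of the points that host an odd number of climbers. This definition is consistent with arrivals.

**Definition 4.1.** The pair $(\rho,u)$ is *$\Gamma$-good*, for $\Gamma\ge1$, if every cluster of level $L$ has $\rho$-diameter at most $\Gamma L$, and every stage of level $L$ has an online algorithm of expected cost $O(\Gamma L)$.

**Theorem 4.2.** If $(\rho,u)$ is $\Gamma$-good, the player's expected cost is $O(\Gamma)(\mathrm{opt}_u+\varepsilon)$.

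## 5 Algorithm Analysis

**Section overview.** Sections 5.1 and 5.2 prove Theorem 4.2. Sections 5.3 and 5.4 give the deterministic and randomized stage algorithms. Section 5.5 applies them to the token instance.

### 5.1 Charging Stages to the Optimum

**Lemma 5.1.** The sum $W$ of the levels of all stages is $O(\mathrm{opt}_u+\varepsilon)$.

*Proof.* Assume $\mathrm{opt}_u<\infty$ and fix an optimal offline solution, which makes its moves before the climbers are tested. We bound $W$ for every finite initial part of the process. This also shows that each task causes finitely many promotions.

**Partners.** We maintain a perfect pairing of all climbers and offline tokens.

- On an arrival, the new climber and the new offline token become partners.
- Two offline tokens created together become partners.
- When two climbers or two offline tokens cancel, and they are not partners, their partners become partners.

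The *height* of a pair is the level of the lowest common ancestor of its members. Let $\Phi$ be the sum of all heights.

When a cancellation merges two pairs, the new height is at most the larger old height. So $\Phi$ drops by at least the smaller old height. Let $R$ be the total drop due to cancellations, and let $I$ be the total increase of $\Phi$. Then $R+\Phi\le I$.

The levels of one climber's stages sum to at most twice the last level it reaches. Two climbers that cancel at level $L$ decrease $\Phi$ by at least $L$. A surviving climber has level at most the height of its pair. Hence
$$W\le4(R+\Phi)\le4I.\tag{3}$$

Arrivals increase $\Phi$ by at most $\varepsilon$ in total, and offline moves by at most $\mathrm{opt}_u$. A promotion from $v$ changes $\Phi$ only if the partner is below $v$. Let $P$ be the sum of the levels of the stages ending in such a promotion. Then
$$I\le\varepsilon+\mathrm{opt}_u+\sigma P.\tag{4}$$
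We divide these stages into three types and write $P=P_1+P_2+P_3$. Consider a stage at $v=(B,L)$.

**Type 1: the partner is outside the subtree of $v$ at some moment of the stage.** Some later event in the stage brings the partner inside. There are two possibilities.

- It is an offline move of length at least $\sigma L$.
- It is a cancellation that replaces two pairs of height at least $\sigma L$ by a pair of height $L$. Then $\Phi$ drops by at least $(2\sigma-1)L$.

Each event is used by at most one stage, because at most one member of a pair is below the other. Thus $\sigma P_1\le\mathrm{opt}_u+\frac23R$.

In every remaining stage, the partner is always below $v$. Its cluster, taken to be a singleton for an offline token, defines a trajectory in the stage's MTS. This trajectory costs more than $CL$. Its task cost is zero when the partner is a climber.

**Type 2: the trajectory pays more than $CL/2$ on the last task.** The partner is then an offline token at some $y\in B$ with $c(y)>CL/2$. For a fixed task and token, each ancestor of $y$ is tested at most once. The relevant levels therefore sum to at most $4c(y)/C$. Thus $\sigma P_2\le\mathrm{opt}_u$.

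**Type 3: all other stages.** The trajectory costs more than $CL/2$ even without its last task cost. Summed over all these stages, this cost has three sources.

- *Moves and task costs of offline partners.* These total at most $\mathrm{opt}_u$. Indeed, a token has one partner at a time. Moreover, once a stage serves a task with its partner below it, that pair persists to the end of the task.
- *Promotions of partners.* These total at most $\sigma W$.
- *Changes of partner.* Suppose that the partner cancels with $a$ and is replaced by $a$'s partner $a'$. The trajectory moves by at most the height of $\{a,a'\}$. The climber's own pair keeps height $L$, so $\Phi$ drops by exactly the height of $\{a,a'\}$. These moves total at most $R$.

By (3), $\frac C2P_3\le\mathrm{opt}_u+5\sigma I$. Hence $\sigma P_3\le\mathrm{opt}_u+I/6$.

Substituting into (4) gives $I\le\varepsilon+4\,\mathrm{opt}_u+\frac56I$. The lemma follows from (3). ∎

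### 5.2 Charging the Player to Stages

*Proof of Theorem 4.2.* Suppose that $y$ belongs to the configuration. Following $\pi$ shows that some climber has state $\{y\}$. If no climber has cluster $\{y\}$, this climber pays $c(y)$. Otherwise the lowest climber with cluster $\{y\}$ pays $c(y)$. So the player's task cost is at most the total task cost of the stages.

To move between consecutive configurations, first update the pointers $\pi(A)$ one at a time, and then update the climbers. Changing one pointer from $A'$ to $A''$ takes a set of climbers from one common host to another. By parity, this requires at most one move, of length at most $\operatorname{diam}_\rho(A'\cup A'')$. The same bound holds for changing one climber's state. Each move of a stage algorithm is therefore paid at most twice.

Every other change occurs inside the cluster of a stage that begins or ends. This includes removing two climbers that cancel. Such changes cost $O(\Gamma L)$ per stage of level $L$.

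The stages' inputs do not depend on their random choices. The total expected cost is thus $O(\Gamma W)$, and Lemma 5.1 applies. ∎

We use two standard simplifications when designing stage algorithms.

First, replace infinite costs by $(C+2\Gamma)L$. Every served task has a state of cost at most $CL$. An algorithm that pays the replacement cost can instead visit that state and return.

Second, a task may be split into fractional pieces. Splitting does not increase the optimum. An algorithm for the pieces can serve the whole task, at no greater cost, in the cheapest state it visits.

### 5.3 Deterministic Stages

**Lemma 5.2.** Let $\rho$ be any metric on $Y$. For $y\neq y'$, let $u(y,y')$ be the least power $L$ of $\sigma$ such that a path with steps of $\rho$-length at most $L$ joins $y$ and $y'$. Then $u\le\sigma\rho$, and $(\rho,u)$ is $N$-good with deterministic stage algorithms.

*Proof.* Fix a minimum spanning tree of $(Y,\rho)$. It induces a spanning tree on each cluster $A$. Write $\mathrm{mst}(A)$ for its length and $L_A$ for the $u$-diameter of $A$. Its edges have length at most $L_A$, which gives the diameter bound.

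For a power $\delta\ge L_A$ of $\sigma$, define the procedure $\mathrm{Sweep}(A,\delta)$ as follows. If $A$ is a singleton, stay there until paying $\delta$. Otherwise perform $\delta/L_A$ rounds. In each round, stay in state $A$ until paying $L_A$, and then call $\mathrm{Sweep}(A',L_A)$ for each maximal proper subcluster $A'$.

Every offline trajectory confined to subclusters of $A$ pays at least $\delta$ during this call. Indeed, in each round it either makes a move of length $L_A$, stays in state $A$, or stays within one $A'$. In the last case it pays $L_A$ by induction.

For a stage at $(B,L)$, run $\mathrm{Sweep}(B,\delta)$, where $\delta$ is the least power of $\sigma$ above $CL$. The call cannot finish during the stage. It pays at most $\delta$ in each state, and performs at most $\delta/L_A$ rounds for each non-singleton $A$.

Visit subclusters in the order of a depth-first tour of the spanning tree. A round for $A$ then has movement cost $O(\mathrm{mst}(A))$, excluding recursive calls. Each tree edge contributes at most 2 to $\sum_A\mathrm{mst}(A)/L_A$, since its terms decrease geometrically. The total cost is $O(N\delta)=O(NL)$. ∎

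### 5.4 Randomized Stages

Arrange the states of a stage at $(B,L)$ as the leaves of a finite tree. Its internal vertices are the non-singleton clusters $A\subseteq B$. The children of $A$ are its maximal proper subclusters and one extra leaf, representing state $A$. Two leaves with lowest common ancestor $A$ are at offline distance $L_A=\operatorname{diam}_u(A)$.

The next lemma uses the update rule of Coester and Lee [8]. We give a full proof because we need a general prior and different online and offline distances.

**Lemma 5.3.** Suppose that each internal vertex $A$ has a number $\omega_A$, and a positive probability vector $\theta$ on its children, satisfying the following conditions.

1. $\operatorname{diam}_\rho(A)\le\omega_A\le L_A$.
2. $\omega_{A'}\le\omega_A/\sqrt\sigma$ for every internal child $A'$ of $A$.
3. On every root-to-leaf path, $\sum_A(\omega_A/L_A)\ln(1/\theta_{w(A)})\le\Gamma$, where $w(A)$ is the next vertex on the path and $\Gamma\ge1$.

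Then the stage has a randomized algorithm of expected cost $O(\Gamma L)$.

*Proof.* **The algorithm.** For each child $w$ of $A$, let
$$\eta_w=2+2\ln(1/\theta_w),\qquad \phi_w(z)=\frac{\theta_w}{\eta_w}(e^{\eta_wz}-1).$$
Note that $\phi_w(1)\ge1$. We maintain numbers $z_w\in[0,1]$ such that $p_w=\phi_w(z_w)$ is a probability vector.

Process each task piece from the leaves upward. Given the costs $c_w$ of the children of $A$, set
$$z'_w=\max\{0,\ z_w+(\beta-c_w)/L_A\},\qquad p'_w=\phi_w(z'_w),\qquad c_A=\sum_wp'_wc_w.$$
Here $\beta\in[0,\max_wc_w]$ is chosen, by continuity, so that $\sum_wp'_w=1$. Write $\Delta$ for the change in a quantity. Make the pieces so small that $|\Delta z_w|\le\min\{1/16,1/(2\eta_w)\}$ always holds.

Each internal vertex independently maintains a random pointer with distribution $p$. It changes the pointer with probability $\mu_A=\frac12\sum_w|\Delta p_w|$. The algorithm occupies the leaf reached by following pointers from the root. Its expected task cost is $c_B$.

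**Task cost.** Let $F_A=\sum_w\int_0^{z_w}\phi_w$, which lies in $[0,1]$. The maximum in the update is inactive whenever $p'_w>0$. Together with convexity, this gives
$$\frac{\beta-c_A}{L_A}=\sum_wp'_w\Delta z_w,\qquad \Delta F_A\le\sum_wp'_w\Delta z_w\le\Delta F_A+\frac{\mu_A}8.\tag{5}$$
Since $\Delta z_w\ge(\beta-c_w)/L_A$, every child $w$ satisfies $c_A\le c_w+L_A\,\Delta(z_w-F_A)$.

Sum this inequality along the path to the offline leaf. The potential $\sum_AL_A(z_{w(A)}-F_A)$ has absolute value at most $2L$. An offline move changes it by at most four times the length of the move. The total expected task cost $S$ is therefore at most $4CL+4L=O(L)$.

**Movement at one vertex.** Let $J$ contain all children of $A$ except one with largest $\theta_w$, and let $\theta_J=\sum_{w\in J}\theta_w$. Write $x^-=\max\{-x,0\}$. Then
$$\mu_A\le\sum_{w\in J}|\Delta p_w|=\Delta\sum_{w\in J}p_w+2\sum_{w\in J}(\Delta p_w)^-.$$
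Since $\phi'_w=\eta_w\phi_w+\theta_w$ and the pieces are small,
$$(\Delta p_w)^-\le2(\eta_wp'_w+\theta_w)(\Delta z_w)^-.$$
For the first summand, use $(\Delta z_w)^-\le c_w/L_A$. For the second, use $(\Delta z_w)^-\le\beta/L_A-\Delta z_w$, and bound $\beta$ by (5). After absorbing $\mu_A/2$ into the left side, we obtain
$$\mu_A\le\frac8{L_A}\Big(\sum_{w\in J}\eta_wp'_wc_w+\theta_Jc_A\Big)+\Delta\Psi_A,$$
where
$$\Psi_A=2\sum_{w\in J}p_w+8\theta_JF_A-8\sum_{w\in J}\theta_wz_w\in[-10,10].$$
For $w\in J$ we have $\theta_w\le1/2$, so $\eta_w\le5\ln(1/\theta_w)$. For every child $w$, we have $\theta_J\le1-\theta_w\le\ln(1/\theta_w)$. Hence
$$\mu_A\le\frac{48}{L_A}\sum_wp'_wc_w\ln(1/\theta_w)+\Delta\Psi_A.\tag{6}$$

**Total movement.** Let $x_A$ be the probability that the pointer path contains $A$, and let $x'_A$ be its updated value. Changing pointers from the root downward shows that the expected movement is at most
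$$M=\sum_{\text{pieces}}\sum_Ax'_A\omega_A\mu_A.$$
A pointer change at $A$ affects only two paths below $A$. By condition 2,
$$\sum_{\text{pieces}}\sum_A\omega_A|\Delta x_A|\le\frac{2M}{\sqrt\sigma-1}=\frac{2M}{63}.$$

Multiply (6) by $x'_A\omega_A$ and sum. By condition 3, the first terms total at most $48\Gamma S$. Summation by parts bounds the potential terms by $20M/63+40L$. Thus $M=O(\Gamma S+L)=O(\Gamma L)$. ∎

We apply the lemma to a finite part of the token space. Let $\lambda$ be the least power of $\sigma$ that is at least $\max\{\sigma,\log_2n\}$.

**Lemma 5.4.** Let $\rho_X$ be an ultrametric whose nonzero distances are powers of $\sigma$. Let $H$ be a finite set of powers of $\sigma$, and let $Y=X\times H$ have $N\geq 2$ points. Define $\rho$ as in Section 3.1. For distinct points, set
$$u((x,h),(x',h'))=\max\{\rho_X(x,x'),\lambda h,\lambda h'\}.$$
Then $(\rho,u)$ is $O(\log n+(\log N)/\lambda)$-good.

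*Proof.* The diameter condition holds because $\rho\le u$.

A non-singleton cluster has the form $A=X_A\times\{h\in H:\lambda h\le L_A\}$, where $X_A$ is a $\rho_X$-ball of radius $L_A$. It has at most $2n+1$ children. Let $\delta_A=\operatorname{diam}_{\rho_X}(X_A)$, and set
$$\omega_A=\max\{L_A/\lambda,\ \sqrt{L_A\delta_A}\}.$$
Conditions 1 and 2 of Lemma 5.3 hold.

Call $A$ *narrow* if $\delta_A\le L_A/\lambda^2$, and *wide* otherwise. A narrow vertex has $\omega_A/L_A=1/\lambda$ and at most one internal child. There are $O(n\log\lambda)$ wide vertices, since there are fewer than $n$ non-singleton balls and a wide vertex has $\delta_A\le L_A<\lambda^2\delta_A$.

Assign masses as follows. A leaf has mass 1. A wide vertex has the total mass of its children. A narrow vertex has the mass of its internal child, or mass 1 if it has none. The root's mass is at most one plus the total number of children of wide vertices, so its logarithm is $O(\log n)$.

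At a wide vertex, take $\theta$ proportional to mass. Along any path, the terms $\ln(1/\theta_w)$ at wide vertices telescope to $O(\log n)$.

At a narrow vertex, give the internal child, if there is one, probability $1-1/N$. Divide the remaining probability equally among the leaves. A path has fewer than $N$ internal vertices, so the terms at narrow vertices sum to at most $2+\ln((2n+1)N)$. These terms have weight $1/\lambda$, which proves condition 3. ∎

### 5.5 Proof of Theorem 1.1

It remains to choose a finite range of heights online. For a power $\Lambda$ of $\sigma$ and an integer $s\ge1$, the *window* $(\Lambda,s)$ restricts the token instance to heights in $[\sigma^{-s}\Lambda,\Lambda]$. It places each arrival at the lowest of these heights.

In the randomized case, equip the window with the ultrametric of Lemma 5.4. In the deterministic case, use that of Lemma 5.2 and put $\lambda=1$. In both cases,
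$$u((x,h),(x',h'))\le\sigma\max\{\rho_X(x,x'),\lambda h,\lambda h'\}.$$

Fix an optimal matching $M^*$, writing each pair $(r,q)$ in arrival order. Let
$$\Xi=\lambda\varepsilon+\sum_{(r,q)\in M^*}\big(\rho_X(\ell(r),\ell(q))+\lambda Kf_r(a(q))\big).$$

**Claim 5.5.** Consider a prefix with $m'$ arrivals. If $\sigma^s\ge6\sigma^2\lambda m'$ and $\Lambda\ge6\sigma^2\Xi$, then the window's offline optimum on this prefix is at most $\Lambda$.

*Proof.* For $(r,q)\in M^*$, take the least power $h$ of $\sigma$ such that $h>Kf_r(a(q))+\varepsilon_r$ and $h\ge\sigma^{-s}\Lambda$. Then $h\le\Lambda$. Move the token of $r$ to $(\ell(r),h)$, and keep it there until $q$ arrives. Then cancel it with the token of $q$.

This point stays open while the token waits. The token pays for at most one $h$-marked request. Indeed, a request $p$ at $\ell(r)$ arriving no earlier than $r$ has $f_p(t)\le Kf_r(t)<h$ for $t\le a(q)$, by (1).

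The pair therefore costs at most $\sigma(\rho_X(\ell(r),\ell(q))+3\lambda h)$. Accidental cancellations with other tokens only lower the task costs. The total is at most $3\sigma^2(\Xi+\lambda m'\sigma^{-s}\Lambda)\le\Lambda$. ∎

Start with $\Lambda$ equal to the largest power of $\sigma$ not exceeding $\varepsilon$. Use the following parameters.

| | Initial $s$ | Update of $s$ | $\Gamma_s$ |
|---|---|---|---|
| Randomized | $2^{\lambda^2}$ | $s\leftarrow s^2$ | $(\log_2s)/\lambda$ |
| Deterministic | $1$ | $s\leftarrow2s$ | $ns$ |

By Lemmas 5.2 and 5.4, every window is $O(\Gamma_s)$-good.

Before each task, update $s$ until $\sigma^s\ge6\sigma^2\lambda m'$. Then multiply $\Lambda$ by $\sigma$ until the window's optimum, including this task, is at most $\Lambda$. By Claim 5.5, $\Lambda=O(\Xi)$ throughout.

For each window used, simulate the player of Theorem 4.2 from the beginning, with $\Lambda$ as its additive parameter. Its expected cost while the window is in use, including the simulated past, is $O(\Gamma_s\Lambda)$. Lifting the arrivals from height zero adds at most $\Lambda$.

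When the window changes, undo the old player's moves and make the new player's moves. This is valid because moves are symmetric differences. The product $\Gamma_s\Lambda$ at least doubles at each change. The total expected cost is therefore $O(\Gamma_s\Xi)$, with the final value of $s$.

In the deterministic case, $\Gamma_s=O(n\log m)$ and $\Xi\le K(\mathsf{OPT}+\varepsilon)$. In the randomized case,
$$\Gamma_s=O\Big(\log n+\frac{\log\log m}{\log n}\Big),\qquad\mathbb E\,\Xi=O(K\log n)(\mathsf{OPT}+\varepsilon).$$

Lemma 3.1 now gives both ratios, uniformly over time. Since delays are unbounded, every request is almost surely matched. ∎

## 6 Lower Bounds

Each construction for Theorem 1.2 uses one penalty $\varphi$ with $\varphi(2t)\le8\varphi(t)$. It is therefore 8-regular, as verified in Section 6.4. A *pair* means two simultaneous requests at one point.

Sections 6.1 and 6.2 use the following instances. There are $T$ days $[i,i+1)$, and $\gamma=1/(2T)$. One request arrives at time $0$ and one at time $T$. In addition, every point receives a pair at every multiple of $\gamma$ in $[0,T]$, with one exception: if day $i$ is *rainy at $x$*, then $x$ receives no pair in $(i,i+\frac12]$.

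The penalty satisfies $\varphi(t)=t^2$ for $t\le1$. An offline solution can hold one request at a point $y$ and exchange it whenever a pair arrives there. The waits of length $\gamma$ cost at most 1 in total. It can also keep the same request for a block of $k$ whole days, at cost $\varphi(k)$. Its remaining delay cost is thus the price of disjoint blocks covering the days that are rainy at $y$.

### 6.1 A Randomized Lower Bound on a Single Location

**Proposition 6.1.** On a single point, the randomized ratio is $\Omega(\log\log m)$.

*Proof.* Let $\varphi(t)=2^{\sqrt{\log_2t}}$ for $t\ge1$. Put $T_j=2^{j^2}$ and $T=T_k$, so that $m=2^{O(k^2)}$. Divide time into nested blocks. A level-$j$ block has length $T_j$ and price $2^j$, and for $j\geq1$ it has $2^{2j-1}$ children.

The top block is active. The first child of an active block is active. Each later child is active if its preceding sibling is active and its own fair coin shows heads. Rainy days are the active level-0 blocks.

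An active level-$j$ block has at most $2^j$ rainy days in expectation. The expected total number is
$$2^k\prod_{j=1}^k\big(1-2^{-2^{2j-1}}\big)\ge2^{k-1}.$$

**Online cost.** Conditioned on all days before any given day, the expected number of remaining rainy days in any level-$j$ block is at most $2^j$. For a block that has not begun, this follows from the bound above. In a partly revealed block, each level $l<j$ contributes at most one further active sibling in expectation, and so at most $2^l$ rainy days.

Fix a deterministic algorithm. By parity, each rainy day $i$ is *covered* by a request that arrived by time $i$ and is pending at time $i+\frac12$.

Consider a request with arrival time $a$ and waiting time $w$. It covers at most one day with $i-a<1$, and only if $w\ge1/2$. To cover a day with $i-a\in[T_{j-1},T_j)$, it must be pending at time $a+T_{j-1}$. This event depends only on the days preceding that range, and the range meets at most two level-$j$ blocks.

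The expected number of days that the request covers is therefore at most
$$\Pr[w\ge\tfrac12]+\sum_{j\ge1}2^{j+1}\Pr[w\ge T_{j-1}]\le12\,\mathbb E\,\varphi(w).$$
Summing over requests gives $\mathbb E\,\mathsf{ALG}\ge2^k/24$.

**Offline cost.** Let $2^jz_j$ be the expected minimum price of covering the rainy days of an active level-$j$ block by blocks. Then $z_0=1$. Let $G$ be the number of its active children. Since $\mathbb EG\le2$, Jensen's inequality gives
$$z_j\le\mathbb E\min\{1,Gz_{j-1}/2\}\le z_{j-1}-\Pr[G\ge4/z_{j-1}].$$

Suppose that $z_k\ge8/\log_2k$, with $k$ large. Then every step with $j>k/2$ decreases $z_j$ by at least $k^{-1/2}$, which is impossible. Hence $\mathbb E\,\mathsf{OPT}=O(2^k/\log k)$, and the ratio is $\Omega(\log k)$. ∎

### 6.2 The Deterministic Lower Bound

**Proposition 6.2.** For $m\ge(2n)^c$, the deterministic ratio on uniform metrics is $\Omega(n\log m)$.

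*Proof.* Let $\varphi(t)=\min\{t^2,\sqrt t\}$, let all distances be $2^s$, and let $T=s^2n^24^s$. The number of requests is $O(nT^2)$, so we may take $s=\Theta(\log m)$.

A day is dry everywhere if, at its start, some pending request has age at least 1. Otherwise it is rainy at one point with an odd number of pending requests. We keep the previous rainy point whenever possible.

The algorithm's cost $A$ satisfies three bounds.

- If the rainy point changes $\chi$ times, then $2^s\chi\le A$. Each change requires a match between different points.
- There are at most $4A$ rainy days. Each forces either a match between different points, or a further wait of $1/2$ by a request of age less than 1.
- If the maximal dry runs have lengths $w_1,w_2,\ldots$, then $\sum_i\sqrt{w_i}\le A$. Indeed, a request with waiting time $w\ge1$ makes at most $w$ days dry, and these days lie in a single run.

In particular, $T\le4A+A^2$, so $A=\Omega(sn2^s)$.

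Divide time into segments, each consisting of a rainy day and the dry run after it. Their lengths $l$ satisfy $\sum\sqrt l\le5A$.

Let $n_j$ count the aligned blocks of $4^j$ days that contain rain. A segment with $l\ge4^j$ meets at most two such blocks, and the other such blocks are filled by shorter segments. Hence $n_j\le2\sum\min\{1,l/4^j\}$, where the sum is over segments. Since $\sum_j2^j\min\{1,l/4^j\}\le4\sqrt l$,
$$\sum_{j<s}2^j(n_j+\chi)\le41A.$$

At level $j$, there are at most $n_j+\chi$ combinations of a block and a point that is rainy in it. So for some $j$ and some point $y$, covering the rain at $y$ costs at most $41A/(sn)$. Place the last request at $y$. Then
$$\mathsf{OPT}\le41A/(sn)+2^s+1=O(A/(sn)).\qquad∎$$

### 6.3 A Randomized Lower Bound on General Metrics

In the *evader problem*, a single token must avoid each requested point and pays for its movement. This is the $(n-1)$-server problem on $n$ points. Bubeck, Coester and Rabani [7] construct shortest-path metrics of unweighted graphs, with at most $n$ points, on which its randomized ratio is $\Omega(\log^2n)$, even with an additive constant.

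**Proposition 6.3.** For $\varphi(t)=t^2$ and $m\ge(2n)^c$, the randomized ratio on these metrics is $\Omega(\log^2n)$.

*Proof.* We convert an $\alpha$-competitive matching algorithm into an $O(\alpha)$-competitive evader. Let $\Delta\le n$ be the diameter.

Divide the evader's input into phases. In each phase, start with the work function $g\equiv0$. On a request $x$, replace $g(z)$ by $\min_{y\ne x}(g(y)+d(y,z))$. End the phase when $\min g\ge\Delta$. Each completed phase costs the optimum at least $\Delta$. The values of $g$ are integers at most $3\Delta$, so $g$ changes at most $3n\Delta$ times in a phase.

The *support* of $g$ consists of the points $y$ with $g(y)<g(z)+d(z,y)$ for all $z\ne y$. After each request, the requested point is outside the support. It therefore suffices for the evader to be in the support after each change of $g$.

We have $g(z)=\min_y(g(y)+d(y,z))$, with $y$ ranging over the support. By induction, some trajectory through the successive supports costs $\min g\le2\Delta$.

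For each phase, generate a fresh matching instance, beginning with one request at a fixed point. Each change of $g$ produces a round of duration $2\Delta$. During this round, every point of the support receives a pair every $\gamma=1/(6n\Delta^2)$ time units. One last request ends the instance.

There are $n^{O(1)}$ requests. Exchanging one held request along the trajectory above shows that $\mathsf{OPT}\le4\Delta+1$.

The points with an odd number of pending requests form a parity configuration, and a match between different points is a move. Apply the ghost bookkeeping of Section 3.2 with a single real token. The proof of Claim 3.2 shows that this token travels at most the connection cost.

The evader follows this token. If the token ends a round outside the support, some request at its position waited throughout the round. This added at least $4\Delta^2$ to that request's delay, which pays for a detour to the support and back.

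The evader thus pays $O(\alpha\Delta)$ per phase in expectation, including the return to the fixed starting point. ∎

Propositions 6.1–6.3 prove Theorem 1.2.

### 6.4 Proof of Theorem 1.3

Let $K=K(\mathcal F)<\infty$, and let $r,q$ have penalties $\varphi,\psi\in\mathcal F$.

If $a(q)\le a(r)$, then $f_r(t)\le\varphi(2(t-a(q)))\le Kf_q(t)$. Otherwise put $x=a(q)-a(r)$ and $y=t-a(q)$. Then
$$\varphi(x+y)\le\varphi(2\max\{x,y\})\le K(\varphi(x)+\psi(y)).$$
This proves (1).

For the converse, suppose that an algorithm is $\alpha$-competitive on all two-point $\mathcal F$-instances with at most four requests. We let $\varepsilon$ tend to zero in both of the following constructions.

**Comparing two penalties.** This construction follows the impossibility example of [4]. Release a pair with penalty $\psi$ at time $0$. The optimum is zero, so for any fixed $\delta>0$ the algorithm matches the pair before time $\delta$ with probability at least $1/2$.

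Now extend the instance by a request with penalty $\varphi$ at time $\delta$, and a last request at time $\delta+t$, both at the same point as the pair. The expected online cost is at least $\varphi(t)/2$, while $\mathsf{OPT}\le\psi(\delta)+\psi(\delta+t)$. Letting $\delta\to0$ gives $\varphi(t)\le2\alpha\psi(t)$.

**Comparing two waiting times.** Fix $\varphi$ and $\tau>0$. Let $M=\varphi(3\tau)/\varphi(2\tau)$, and take points $x,y$ at distance $d=\sqrt M\varphi(2\tau)$. Release requests with penalty $\varphi$ at $x,y,x$ at times $0,\tau,2\tau$, respectively. Let $p$ be the probability that the two requests at $x$ are matched with each other before time $3\tau$.

- If the last request arrives at $y$ at time $3\tau$, then $\mathsf{OPT}\le2\varphi(2\tau)$. With probability $1-p$, the first request is matched across the metric or waits until time $3\tau$. Either outcome costs at least $d$.
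- If the last request arrives at $x$ at time $4\tau$, then $\mathsf{OPT}\le3d$. With probability $p$, the request at $y$ waits for time $3\tau$ and pays $\sqrt M\,d$.

Thus $\alpha\ge\max\{(1-p)/2,\ p/3\}\sqrt M\ge\sqrt M/5$. Applying this bound twice gives
$$\varphi(2t)\le\varphi(9t/4)\le(5\alpha)^4\varphi(t).$$
Together with the first construction, this yields $K(\mathcal F)\le1250\,\alpha^5$. ∎

## 7 Concluding Remarks and Open Problems

For families of waiting-time penalties, regularity is necessary and sufficient for the competitive ratio to be bounded by a function of $n$ and $m$. For regular instances, the optimal dependence on $n$ and $m$ is now known for both randomized and deterministic algorithms.

We have not characterized the regular classes whose ratio is independent of $m$. They include noncrossing delays, but Proposition 6.1 shows that they exclude some S-shaped penalties. The optimal dependence on $K$ lies between $K^{1/5}$ and $K^{O(\log\log K)}$. We have also made no attempt to bound running times.

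Finally, our analysis relies on the fact that any two tokens can cancel. It would be interesting to know whether bipartite matching with regular delays also admits a polylogarithmic ratio.

## References

[1] S. Ahmadian, S. Chawla, R. Kumar, M. Purohit and S. Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.

[2] I. Ashlagi, Y. Azar, M. Charikar, A. Chiplunkar, O. Geri, H. Kaplan, R. Makhijani, Y. Wang and R. Wattenhofer. Min-cost bipartite perfect matching with delays. APPROX/RANDOM, 2017.

[3] Y. Azar, A. Chiplunkar and H. Kaplan. Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays. SODA, 2017.

[4] Y. Azar, J. Gan, S. Lewkowicz, X. Sun and S. W. Umboh. Noncrossing is all you need: Beyond identical delay functions in online matching with delays on general metrics. arXiv:2611.05769, 2026.

[5] Y. Azar, R. Ren and D. Vainstein. The min-cost matching with concave delays problem. SODA, 2021.

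[6] A. Borodin, N. Linial and M. Saks. An optimal on-line algorithm for metrical task system. Journal of the ACM 39(4), 1992.

[7] S. Bubeck, C. Coester and Y. Rabani. The randomized $k$-server conjecture is false! STOC, 2023.

[8] C. Coester and J. R. Lee. Pure entropic regularization for metrical task systems. COLT, 2019.

[9] L. Deryckere and S. W. Umboh. Online matching with set and concave delays. APPROX/RANDOM, 2023.

[10] M. Dufay and R. Wattenhofer. A deterministic polylogarithmic competitive algorithm for matching with delays. SODA, 2026.

[11] Y. Emek, S. Kutten and R. Wattenhofer. Online matching: Haste makes waste! STOC, 2016.

[12] J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. Journal of Computer and System Sciences 69(3), 2004.

[13] J. Gan, X. Sun and S. W. Umboh. Online matching with size-based and convex delays. arXiv:2607.00536, 2026.

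[14] X. Liu, Z. Pan, Y. Wang and R. Wattenhofer. Impatient online matching. ISAAC, 2018.

[15] A. Meyerson. The parking permit problem. FOCS, 2005.
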